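\documentclass{article}
\usepackage[width=14.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}

\title{The quasi-Assouad dimension for stochastically self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Troscheit proved that the quasi-Assouad and Hausdorff dimensions of a self-similar random recursive set agree almost surely under the uniform open set condition, and conjectured that this condition can be dropped. We determine the almost sure quasi-Assouad dimension in $\R^d$ without any separation condition. The conjecture fails, even for a random choice between two strongly separated systems on the line. It holds whenever the random image of each point has a law that vanishes on hyperplanes, however singular that law may be. If only some of the maps are random in this sense, we compute the whole Assouad spectrum, which need not be constant.
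\end{abstract}

\section{Introduction}

The Assouad dimension records the thickest part of a set over all locations and all pairs of scales. For random sets it tends to be as large as the construction allows, because every admissible pattern occurs somewhere, see \cite{FMT}. The quasi-Assouad dimension of L\"u and Xi \cite{LX} and the Assouad spectrum of Fraser and Yu \cite{FYa} disregard pairs of scales that are close together.

For a bounded set $E\subset\R^d$, let $N_r(E)$ be the least number of sets of diameter at most $r$ that cover $E$, and put $N_{r,R}(E)=\sup_{x\in E}N_r(E\cap B(x,R))$. Then
\[
\dim_{qA}E=\lim_{\delta\to0}\;\inf\{t\mid \exists C\ \ \forall\, 0<r\le R^{1+\delta}\le1,\ \ N_{r,R}(E)\le C(R/r)^t\}.
\]
For $\theta\in(0,1)$, the Assouad spectrum $\dim_A^\theta E$ is the same infimum with the constraint $r=R^{1/\theta}\le 1$. It is continuous in $\theta$ and satisfies
\begin{equation}\label{eq:basic}
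\dim_HE\le\overline{\dim}_BE\le\dim_A^\theta E\le\dim_{qA}E\le d,
\end{equation}
see \cite{FYa}.

Fraser and Yu \cite{FYb} found that the spectrum of Mandelbrot percolation is constant. Troscheit \cite{T} proved that $\dim_{qA}F=\dim_HF$ almost surely for self-similar random recursive sets $F$ that satisfy the uniform open set condition, and conjectured in \cite[Section 4.2]{T} that this condition is unnecessary. The transition from the quasi-Assouad to the Assouad dimension has since been studied in \cite{T2} and determined for Galton--Watson trees by Banaji, Rutar and Troscheit \cite{BRT}. These results on random sets do not allow overlaps. Work on overlapping random constructions, such as \cite{BGS,DG,JPS,OS}, has mostly concerned Hausdorff dimension, Lebesgue measure and interior points. For deterministic sets on the line with exponential separation, the spectrum is constant by \cite{FYb}, using a theorem of Shmerkin \cite{S}.

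In this paper we compute $\dim_{qA}F$ with no separation assumption. The answer depends on the sign of an exponent $\gamma$, the growth rate of the expected number of cylinders that meet a ball of their own size. If $\gamma\le0$, the conclusion of \cite{T} persists. If $\gamma>0$, there are places where so many independent copies of $F$ lie on top of each other that they fill out every part of space that is not extremely unlikely to be hit. This gives counterexamples to the conjecture.

We then show that maps with a continuous distribution contribute nothing to $\gamma$ beyond what volume forces. This proves the conjecture for all such systems, and gives an explicit necessary and sufficient condition for all atomless systems on the line. No density, Frostman bound or Diophantine condition is assumed, in contrast to the absolutely continuous perturbations in \cite{JPS}.

The first result rests on an exponential moment bound for cylinder counts. For the second, we resolve each random map into fair binary choices at many depths and show that many choices act together at a positive proportion of scales. The use of fair pairs, and the summation of their effects over different depths, are ideas of Varj\'u \cite{V} and of the recent proofs of the exact overlaps conjecture \cite{KK,O}. The induction on the dimension of a projection is in the spirit of Hochman \cite{H}. Those papers estimate entropy. Here we must bound the heaviest ball, so we work conditionally on an event of exponentially small probability.

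\section{Random recursive sets and main results}

A \emph{random iterated function system} (RIFS) is a random finite list $\mathbb I$ of similarities of $\R^d$. The list may be empty and may contain repetitions. We write $c_f$ and $O_f$ for the contraction ratio and the orthogonal part of $f$. We keep the standing assumptions of \cite{T} throughout.

\begin{cond}\label{cond}
There are constants $\sN$ and $0<c_{\min}\le c_{\max}<1$ such that $\#\mathbb I\le\sN$ and $c_{\min}\le c_f\le c_{\max}$ for all $f\in\mathbb I$. All the maps send a fixed non-empty compact set into itself, and $\E\,\#\mathbb I>1$.
\end{cond}

After rescaling, all the maps send the closed unit ball $B$ into itself. Let $\mathbb S$ be the compact set of similarities with this property and with ratio in $[c_{\min},c_{\max}]$. For an affine map $y$ put $\|y\|=\sup_B|y|$. This dominates the norm of the linear part of $y$.

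We build a random tree by giving each vertex an independent copy of $\mathbb I$ and one child for each map in that copy. Let $f_v$ be the composition of the maps on the path from the root to $v$, let $c_v$ be its ratio, and let $|v|$ be the generation of $v$.

\begin{defn}
The \emph{random recursive set} is $F=\bigcap_n\bigcup_{|v|=n}f_v(B)$.
\end{defn}

The \emph{intensity} of the RIFS is the measure $\m=\E\sum_{f\in\mathbb I}\delta_f$ on $\mathbb S$. The \emph{similarity dimension} is the number $s>0$ for which $d\eta(f)=c_f^s\,d\m(f)$ is a probability measure. Let $\nu$ be the unique probability measure with $\nu=\int f\nu\,d\eta(f)$. Its support $K$ is the attractor of $\supp\m$. If only finitely many maps can occur, $K$ is the self-similar set generated by all of them.

For a finite measure $\n$ on $\mathbb S$ and $0<r<1$, let $\n^{[r]}$ be the image under composition of $\sum_n\n^{\otimes n}$, restricted to the words with $c_{f_1}\cdots c_{f_n}\le r<c_{f_1}\cdots c_{f_{n-1}}$.

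\begin{defn}
The \emph{overlap exponent} of $\n$ is
\[
\gamma(\n)=\limsup_{r\to0}\frac{\log\sup_x\n^{[r]}\{f\mid f(B)\cap B(x,r)\ne\varnothing\}}{-\log r}\in[-\infty,\infty).
\]
We write $\gamma=\gamma(\m)$ and $\gamma_+=\max\{\gamma,0\}$.
\end{defn}

If $q\ge0$ and $\int c_f^q\,d\n\le1$, then $\n^{[r]}$ has mass at most $(c_{\min}r)^{-q}$. Hence
\begin{equation}\label{eq:trivial}
\int c_f^q\,d\n\le1\quad\Longrightarrow\quad\gamma(\n)\le q .
\end{equation}
If the integral equals $1$, the mass is at least $r^{-q}$. If in addition the maps share a fixed point, then $\gamma(\n)=q$.

We also need a version of $\dim_{qA}K$ that ignores regions of superpolynomially small mass.

\begin{defn}
Let $D_A(k)$ be the largest number of dyadic cubes of side $2^{-n-k}$ and $\nu$-measure at least $2^{-Ak}$ that lie in one dyadic cube of side $2^{-n}$, where $0\le n\le Ak$. Put
\[
\kappa=\sup_{A\in\mathbb N}\;\limsup_{k\to\infty}\frac{\log_2D_A(k)}k .
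\]
\end{defn}

\subsection{Main results}

\begin{theo}[Main Theorem]\label{thm:main}
For every RIFS satisfying Condition~\ref{cond}, the following hold almost surely on $\{F\ne\varnothing\}$.
\begin{enumerate}
\item[(i)] If $\gamma\le0$, then $\dim_{qA}F=\dim_HF=s$.
\item[(ii)] If $\gamma>0$, then $\dim_{qA}F=\kappa$.
\end{enumerate}
If $\m$ has finite support, then $\kappa=\dim_{qA}K$.
\end{theo}

We always have $\dim_HF\le s$. So when $s<\kappa$, the condition $\gamma\le0$ is necessary as well as sufficient for the two dimensions to agree. The next theorem removes the continuous part of $\m$ from the computation of $\gamma$.

\begin{defn}
A finite measure $\n$ on $\mathbb S$ is \emph{diffuse} if $\n\{f\mid f(x)\in H\}=0$ for every $x\in K$ and every affine hyperplane $H$. When $d=1$, a hyperplane is a point.
\end{defn}

\begin{theo}\label{thm:diffuse}
Let $\m=\m_0+\m_1$, where $\m_1$ is diffuse and $\m_0$ is arbitrary. Then
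\[
\gamma=\max\{s-d,\ \gamma(\m_0)\}.
\]
If $\m_1\ne0$, then almost surely on $\{F\neq\varnothing\}$ we have $\dim_HF=\min\{s,d\}$ and
\[
\dim_A^\theta F=\min\Big\{d,\ s+\frac{\theta}{1-\theta}\max\{\gamma(\m_0),0\}\Big\}\qquad\text{for all }\theta\in(0,1).
\]
In this case $\dim_{qA}F=\min\{s,d\}$ if $\gamma(\m_0)\le0$, and $\dim_{qA}F=d$ otherwise.
\end{theo}

A RIFS satisfies the \emph{uniform open set condition} (UOSC) if, for a fixed non-empty open set $\mathcal O$, the sets $f(\mathcal O)$ with $f\in\mathbb I$ are almost surely disjoint subsets of $\mathcal O$. A finite system on the line is \emph{exponentially separated} if there is $b>0$ such that distinct words of length $n$ with the same linear part have translations at least $b^n$ apart, for all $n$.

\begin{cor}\label{cor:suff}
Let $\m=\m_0+\m_1$ with $\m_1$ diffuse, possibly zero. Assume one of the following.
\begin{enumerate}
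\item[(a)] $\m_0$ is the intensity of a RIFS satisfying the UOSC.
\item[(b)] $\m_0$ has total mass at most $1$.
\item[(c)] $d=1$ and $\m_0$ is bounded above by the counting measure of a finite exponentially separated system.
\end{enumerate}
Then $\dim_{qA}F=\dim_HF=\min\{s,d\}$ almost surely on $\{F\ne\varnothing\}$.
\end{cor}

The main theorem of \cite{T} is case (a) with $\m_1=0$. On the line, the only obstruction for an atomless intensity is a fixed point shared by too many maps. We write $*$ for convolution with respect to composition.

\begin{cor}\label{cor:line}
Suppose that $d=1$, that $\m$ has no atoms, and that $K$ is not a single point. Then almost surely on $\{F\ne\varnothing\}$ we have $\dim_HF=\min\{s,1\}$ and
\[
\dim_{qA}F=\begin{cases}1&\text{if }\m^{*n}\{f\mid f(x)=x\}>1\text{ for some $n\ge1$ and $x\in\R$},\\ \min\{s,1\}&\text{otherwise.}\end{cases}
\]
\end{cor}

For atomic intensities, Theorem~\ref{thm:main} reduces the problem to the deterministic quantities $\gamma$ and $\kappa$, which we do not evaluate in general. In particular, we do not decide whether exponential separation in (c) can be replaced by the absence of exact overlaps.

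\section{Proof of Main Theorem}

The letters $C$ and $c$ denote positive constants that may change from line to line. For $r<1$ let $\Xi_r$ be the set of vertices $v$ with $c_v\le r$ whose parent has ratio greater than $r$. For $r\ge1$ let $\Xi_r$ consist of the root. Let $\mathcal F_r$ be generated by the lists at the vertices with $c_v>r$. Given $\mathcal F_r$, the subtrees rooted in $\Xi_r$ are independent copies of the whole tree. Thus $F=\bigcup_{v\in\Xi_r}f_v(F_v)$ with independent copies $F_v$ of $F$.

For a Borel set $U$, with closed $2r$-neighbourhood $U^{2r}$, put
\[
Z_r(U)=\#\{v\in\Xi_r\mid f_v(B)\cap U\ne\varnothing\}.
\]
For $r<1$ we have $\E\sum_{v\in\Xi_r}\delta_{f_v}=\m^{[r]}=c_f^{-s}\eta^{[r]}$ and $\nu=\int f\nu\,d\eta^{[r]}(f)$. Therefore
\begin{equation}\label{eq:mean}
r^{-s}\nu(U)\le\E Z_r(U)\le(c_{\min}r)^{-s}\nu(U^{2r}).
\end{equation}

Let $\mathcal P_k$ be the compact set of linear maps $\pi\colon\R^d\to\R^k$ with $\pi\pi^T=I$, and put
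\[
M_k(r)=\sup_{\pi\in\mathcal P_k,\ x\in\R^k}\nu\{z\mid|\pi z-x|\le r\},\qquad M_0(r)=1.
\]
Only $k=d$ is used in this section. The first lemma is a standard submultiplicativity argument, compare \cite{PS}.

\begin{lma}\label{lma:alpha}
The limit $\alpha_k=\lim_{r\to0}\log M_k(r)/\log r$ exists and lies in $[0,k]$. With $\alpha=\alpha_d$, we have $\gamma=s-\alpha$.
\end{lma}

\begin{proof}
Let $r,r'<1$. For $\eta^{[r]}$-almost every $f$, the measure $\nu\{z\mid|\pi f(z)-x|\le rr'\}$ is at most $M_k(r'/c_{\min})$. It vanishes unless $\pi f(B)\subset B(x,3r)$, and such $f$ have $\eta^{[r]}$-measure at most $M_k(3r)$. Since $M_k(2r)\le CM_k(r)$, we get $M_k(rr')\le CM_k(r)M_k(r')$, so the limit exists. The bounds follow from $cr^k\le M_k(r)\le1$, and the last claim from \eqref{eq:mean}.
\end{proof}

The $n$-th iterate of the RIFS has intensity $\m^{*n}$ and the same $F$, $s$ and $\nu$. It therefore has the same $\gamma$. By the remark after \eqref{eq:trivial},
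\begin{equation}\label{eq:fixed}
\m^{*n}\{f\mid f(x)=x\}>1\text{ for some $n$ and $x$}\quad\Longrightarrow\quad\gamma>0.
\end{equation}

The martingale $\sum_{|v|=n}c_v^s$ is bounded in $L^2$ because $\int c_f^{2s}\,d\m<1$. Its limit $W$ has mean one. As $\Prob(W=0)$ is a fixed point of the offspring generating function, $W>0$ almost surely on $\{F\ne\varnothing\}$. Moreover $\sum_{v\in\Xi_r}c_v^s=\E(W\mid\mathcal F_r)$, so almost surely
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}2^{-sn}\,\#\Xi_{2^{-n}}\ge W.
\end{equation}
The next lemma is the classical energy argument, see \cite{F,MW}.

\begin{lma}\label{lma:energy}
Almost surely on $\{F\ne\varnothing\}$ we have $\dim_HF\ge\min\{s,\alpha\}$.
\end{lma}

\begin{proof}
Give the set of infinite rays through $v$ the mass $c_v^sW_v$, where $W_v$ is the martingale limit of the subtree at $v$. This measure has no atoms, since $\E\sum_{|v|=n}c_v^{2s}W_v^2\to0$. Its image $\mu$ on $F$ has $\E\mu=\nu$, because $\E\mu$ satisfies the equation that defines $\nu$.

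Let $0<t<\min\{s,\alpha\}$, so that $\sup_y\int|x-y|^{-t}d\nu(x)<\infty$. We split pairs of rays according to their last common vertex $v$, and use the conditional independence of the subtrees at the children of $v$. This gives
\[
\E\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^t}\le C\,\E\sum_vc_v^{2s-t}=C\sum_{n\ge0}\Big(\int c_f^{2s-t}\,d\m\Big)^n<\infty.\qedhere
\]
\end{proof}

We now control the fluctuations of the cylinder counts.

\begin{lma}\label{lma:moment}
Let $\epsilon>0$ and let $r$ be sufficiently small. Suppose that $U$ lies in a ball of radius $R\in[r,1]$, and put $b=r^{-\epsilon}R^{-\gamma_+}(R/r)^s$. Then
\[
\E Z_r(U)^2\le b\,\E Z_r(U)\qquad\text{and}\qquad\Prob(Z_r(U)\ge b)\le2\exp(-r^{-\epsilon/2}).
\]
\end{lma}

\begin{proof}
For a similarity $g$ with $c_g\le1$, put $Y_g=Z_{r/c_g}(g^{-1}U)$ and $h(g)=\E Y_g$. If $c_g\le r$, then $Y_g$ is the constant $0$ or $1$. Otherwise \eqref{eq:mean} gives $h(g)\le C(c_g/r)^sM_d(3R/c_g)$. We use $M_d\le1$ when $c_g\le R$, and Lemma~\ref{lma:alpha} when $c_g>R$. In all cases, for small $r$,
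\[
h(g)\le b_0:=r^{-\epsilon/3}R^{-\gamma_+}(R/r)^s.
\]

Let $n$ be least with $c_{\max}^n\le r$. Put $\beta=1/(6n\sN b_0)$ and $a_j=2\beta(1+1/n)^j$, so that $a_j\le6\beta$ for $0\le j\le n$. We claim that
\[
\E e^{\beta Y_g}\le1+a_jh(g)\qquad\text{whenever }c_gc_{\max}^j\le r .
\]
This is clear if $c_g\le r$. Otherwise, given the list at the root, $Y_g$ is a sum of independent copies of the variables $Y_{g\circ f}$ with $f\in\mathbb I$. The sum $S=\sum_{f\in\mathbb I}h(g\circ f)$ satisfies $\E S=h(g)$ and $a_{j-1}S\le1/n$. By induction on $j$ and the inequality $e^x\le1+x+x^2$ on $[0,1]$,
\[
\E e^{\beta Y_g}\le\E e^{a_{j-1}S}\le1+a_{j-1}(1+1/n)h(g).
\]
This proves the claim. Taking for $g$ the identity, we get $\E e^{\beta Z_r(U)}\le1+6\beta\,\E Z_r(U)\le2$. Hence $\E Z_r(U)^2\le12\beta^{-1}\E Z_r(U)$ and $\Prob(Z_r(U)\ge b)\le2e^{-\beta b}$. Finally, $\beta b\ge r^{-\epsilon/2}\ge12$ for small $r$.
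\end{proof}

\begin{cor}\label{cor:upper}
Almost surely $\dim_HF\le s$ and $\dim_A^\theta F\le s+\gamma_+\theta/(1-\theta)$ for all $\theta$. If $\gamma\le0$, then $\dim_{qA}F\le s$ almost surely.
\end{cor}

\begin{proof}
Apply the tail bound to $r=2^{-n}$, to dyadic $R\in[r,1]$, and to balls centred in an $r$-net of $B$. By the Borel--Cantelli lemma, almost surely for every $\epsilon>0$ there is $C$ with
\[
N_{r,R}(F)\le Cr^{-\epsilon}R^{-\gamma_+}(R/r)^s\qquad(0<r\le R\le1).
\]
All three claims follow. For the last two, note that $r\le R^{1+\delta}$ implies $1/r\le(R/r)^{1+1/\delta}$.
\end{proof}

\begin{lma}\label{lma:hit}
Let $\epsilon>0$ and let $r$ be sufficiently small. If $U$ has diameter at most $r$, then
\[
\Prob(\dist(F,U)\le2r)\ge r^{\epsilon-\min\{s,\alpha\}}\nu(U).
\]
\end{lma}

\begin{proof}
The Cauchy--Schwarz inequality, Lemma~\ref{lma:moment} and \eqref{eq:mean} give $\Prob(Z_r(U)>0)\ge r^{\epsilon/2+\gamma_+-s}\nu(U)$, and $s-\gamma_+=\min\{s,\alpha\}$. Given $\mathcal F_r$, a vertex counted by $Z_r(U)$ has $F_v\ne\varnothing$ with a fixed positive probability.
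\end{proof}

\begin{lma}\label{lma:crowd}
Let $0<\gamma'<\gamma$. Almost surely on $\{F\ne\varnothing\}$, for all large $n$ there is a ball $U$ of radius $2^{-n}$ with $Z_{2^{-n}}(U)\ge2^{\gamma'n}$.
\end{lma}

\begin{proof}
Fix a small $\epsilon>0$ and put $\epsilon'=\epsilon\min\{s,1\}/8$. For every small $r$, Lemma~\ref{lma:alpha} and \eqref{eq:mean} provide a ball $U_r$ of radius $r$ with $\E Z_r(U_r)\ge r^{\epsilon'-\gamma}$. By Lemma~\ref{lma:moment} and the Paley--Zygmund inequality,
\[
\Prob\big(Z_r(U_r)\ge\tfrac12r^{\epsilon'-\gamma}\big)\ge\tfrac14r^{2\epsilon'}.
\]
Apply this in the subtree of each $v\in\Xi_{2^{-\lfloor\epsilon n\rfloor}}$, with $r=2^{-n}/c_v$. The trials are conditionally independent, and each succeeds with probability at least $\frac142^{-s\epsilon n/4}$. By \eqref{eq:growth} there are eventually at least $2^{s\epsilon n/2}$ trials. By the Borel--Cantelli lemma, one of them succeeds for all large $n$. The ball $f_v(U_r)$ then meets at least $c2^{(1-\epsilon)(\gamma-\epsilon)n}$ cylinders from $\Xi_{2^{-n}}$, which suffices if $\epsilon$ is small.
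\end{proof}

\begin{proof}[Proof of Main Theorem]
Part (i) follows from Lemmas~\ref{lma:alpha} and~\ref{lma:energy}, Corollary~\ref{cor:upper} and \eqref{eq:basic}.

\emph{Upper bound in (ii).} Suppose that $E\subset B$ has the following property.
\begin{quote}
$(\ast)$ There are $A_0$ and $C$ such that, for all large $n$, every point of $E$ is within $C2^{-n}$ of a dyadic cube of side $2^{-n}$ and $\nu$-measure at least $2^{-A_0n}$.
\end{quote}
Fix $\delta>0$ and an integer $A\ge(1+A_0)(1+1/\delta)$. For large $k$ and $n\le k/\delta$ we then have $N_{2^{-n-k},2^{-n}}(E)\le CD_A(k)$. Hence $\dim_{qA}E\le\kappa$.

Let $Q$ be a dyadic cube of side $2^{-n}$, and suppose that the $7^d$ cubes in the block centred at $Q$ all have measure less than $2^{-(s+d+1)n}$. By \eqref{eq:mean}, $F$ meets $Q$ with probability at most $C2^{-(d+1)n}$. Only $C2^{dn}$ cubes meet $B$. So $F$ satisfies $(\ast)$ almost surely, and $\dim_{qA}F\le\kappa$.

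\emph{Finite support.} If $\m$ has finite support, each $x\in K$ lies in a cylinder of diameter at most $r$ given by a word of length $O(\log(1/r))$. Thus $\nu(B(x,r))\ge r^{C}$ for $r\le1/2$. So $K$ satisfies $(\ast)$ and $\dim_{qA}K\le\kappa$. Conversely, the cubes counted by $D_A(k)$ meet $K$, and their scales satisfy $2^{-n-k}\le(2^{-n})^{1+1/A}$. Hence $\kappa\le\dim_{qA}K$.

\emph{Lower bound in (ii).} Let $\gamma>0$ and $\kappa'<\kappa$. There is $A$ such that $D_A(k)\ge2^{\kappa'k}$ for infinitely many $k$. For such $k$, let $n\le Ak$ and the family of cubes $\mathcal Q$ attain $D_A(k)$. Put $\rho=\sqrt d\,2^{-n-k}$ and $R=2^{-A'k}$, where $A'$ is a large fixed integer.

By Lemma~\ref{lma:crowd}, for large $k$ some ball of radius $R$ meets $f_v(B)$ for at least $R^{-\gamma/2}$ vertices $v\in\Xi_R$. These maps $f_v$ lie in a ball of radius $3R$ in the space of affine maps, which has dimension $d^2+d$. So we can choose, $\mathcal F_R$-measurably, a set $V$ of these vertices with $\|f_v-f_{v'}\|\le\rho R$ for $v,v'\in V$ and
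\[
\#V\ge c\rho^{d^2+d}R^{-\gamma/2}\ge2^{(2A+2)k}.
\]
The last inequality holds once $A'$ is large enough.

For $Q\in\mathcal Q$ and $v\in V$, Lemma~\ref{lma:hit} with $\epsilon=1$ shows that $\dist(F_v,Q)\le2\rho$ with conditional probability at least $2^{-(2A+1)k}$. The conditional probability that some $Q\in\mathcal Q$ is missed in this sense by every $v\in V$ is at most $2^{dk}\exp(-2^k)$, which is summable.

Fix $g=f_v$ for one $v\in V$. Almost surely on $\{F\ne\varnothing\}$, for all large $k$ in our sequence, each cube $g(Q)$ with $Q\in\mathcal Q$ is within $3\rho R$ of $F$. With $r_1=\rho R$ and $R_1=C2^{-n}R$, this gives
\[
N_{r_1,R_1}(F)\ge c2^{\kappa'k}\ge c(R_1/r_1)^{\kappa'}.
\]
For large $k$ we have $r_1\le R_1^{1+\delta}$ with $\delta=1/(2A+2A')$. Hence $\dim_{qA}F\ge\kappa'$.
\end{proof}

\section{Diffuse random models and overlaps}

Let $\m=\m_0+\m_1$ with $\m_1$ diffuse, and let $\eta=\eta_0+\eta_1$ be the corresponding decomposition. Put
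\[
M_k^0(r)=\sup_{\pi\in\mathcal P_k,\ x\in\R^k}\eta_0^{[r]}\{f\mid\pi f(B)\cap B(x,r)\ne\varnothing\},\qquad\alpha_k^0=\liminf_{r\to0}\frac{\log M_k^0(r)}{\log r}.
\]
Then $\alpha_d^0=s-\gamma(\m_0)$.

\subsection{The heaviest ball}

\begin{prop}\label{prop:key}
For $1\le k\le d$ we have $\alpha_k\ge\min\{\alpha_k^0,\ \alpha_{k-1}+1\}$.
\end{prop}

\begin{proof}
Suppose that $\alpha_k$ is smaller than both numbers. In this proof $C$ and $c$ depend only on $d$, $c_{\min}$ and $c_{\max}$. Put $A=1+1/\log_2(1/c_{\max})$.

Let $w_j=(f_j,e_j)$, $j\ge1$, be independent \emph{letters} with law $\hat\eta=\eta_0\otimes\delta_0+\eta_1\otimes\delta_1$. A letter is called diffuse if $e_j=1$. Put
\[
\Lambda_j=c_{f_1}\cdots c_{f_j},\qquad z_j=\lim_{n\to\infty}f_{j+1}\circ\dots\circ f_n(0),\qquad X=z_0 .
\]
Each $z_j$ has law $\nu$.

\medskip\noindent\emph{Step 1: Conditioning.}
For each $N$ choose $\pi\in\mathcal P_k$ and $x\in\R^k$ with $\Prob(|\pi X-x|\le2^{-N})\ge\frac12M_k(2^{-N})$. Put $\pi_j=\pi O_{f_1}\cdots O_{f_j}$ and $\Pi_j=\Lambda_j\pi_j$. Thus $\Pi_j$ is the linear part of $\pi\circ f_1\circ\dots\circ f_j$.

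The first index $\tau$ with $\Lambda_\tau\le2^{-N}$ is at most $AN$, and $\mathcal P_k$ has a $1/N$-net of size polynomial in $N$. So there are a deterministic integer $n_N\le AN$ and $\hat\pi\in\mathcal P_k$ such that
\[
\mathcal E_N=\{|\pi X-x|\le2^{-N},\ \tau=n_N,\ \|\pi_{n_N}-\hat\pi\|\le1/N\}
\]
has probability $2^{-(\alpha_k+o(1))N}$. Write $\Prob_N$ and $\E_N$ for probability and expectation conditional on $\mathcal E_N$. If $Y\ge0$ and $\E Y\le1$, then Jensen's inequality gives, for large $N$,
\begin{equation}\label{eq:jensen}
\E_N\log Y\le-\log\Prob(\mathcal E_N)=(\alpha_k\log2+o(1))N\le dN.
\end{equation}
If a finite sequence of variables $\phi_j\in[0,1]$ is adapted to a filtration and has successive conditional means $q_j$, then for every $\beta>0$,
\begin{equation}\label{eq:exp}
\E\exp\Big(\beta\sum_j\phi_j-e^\beta\sum_jq_j\Big)\le1.
\end{equation}

\medskip\noindent\emph{Step 2: Diffuse letters have positive density under $\Prob_N$.}
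Fix $q\in(\alpha_k,\alpha_k^0)$. Choose $u\in(0,1)$, and then $\beta>0$, so that $(c_{\min}u)^{-q}M_k^0(u)$ and $(c_{\min}u)^{-q}e^{-\beta}$ are both at most $1/2$. Cut the sequence of letters into consecutive blocks, each ending as soon as its ratio is at most $u$. Let $h_i$ be the composition of the first $i$ blocks, and let $D_i$ be the number of diffuse letters in them.

The sets $h_i(2B)$ decrease with $i$. Separating the blocks with no diffuse letter from the others, we see that
\[
\mathbf 1\{x\in\pi h_i(2B)\}\;c_{h_i}^{-q}\,e^{-\beta D_i}
\]
is a supermartingale. Stop it at the first $i$ with $c_{h_i}\le2^{-N}/(c_{\min}u)$. Then $c_{h_i}>2^{-N}$, so on $\mathcal E_N$ the indicator equals $1$ and only letters with index below $n_N$ have been used. Now \eqref{eq:jensen} gives
\begin{equation}\label{eq:density}
\liminf_{N\to\infty}\frac1N\,\E_N\#\{j\le n_N\mid e_j=1\}\ge\frac{(q-\alpha_k)\log2}{\beta}>0.
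\end{equation}

\medskip\noindent\emph{Step 3: The limiting distribution of $(\pi_j,z_j)$.}
On the compact space $\mathcal X=\mathcal P_k\times(\mathbb S\times\{0,1\})^{\mathbb N}$ define the continuous shift
\[
\sigma(\pi',w_1,w_2,\dots)=(\pi'O_{f_1},w_2,w_3,\dots).
\]
The \emph{state} of $\x=(\pi',w_1,w_2,\dots)$ is $\omega(\x)=(\pi',z_0)\in\mathcal P_k\times B$. For $0\le j\le n_N$ put
\[
\x_j=\big(\hat\pi O_{f_{n_N}}^{-1}\cdots O_{f_{j+1}}^{-1},\ w_{j+1},w_{j+2},\dots\big).
\]
Then $\sigma\x_{j-1}=\x_j$, and $\x_j$ depends only on the letters after $j$. On $\mathcal E_N$ its state is within $1/N$ of $(\pi_j,z_j)$.

From now on, $N$ runs through a subsequence along which $\frac1N\sum_{j=1}^{n_N}\Prob_N(\x_j\in\cdot)$ converges weakly to a measure $\lambda$. This measure is $\sigma$-invariant and has mass at most $A$. By \eqref{eq:density}, $\lambda\{e_1=1\}>0$. Let $\bar\lambda$ be the image of $\lambda$ under $\omega$.

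Let $\phi$ be a continuous function of a letter and a point of $\mathcal X$, with values in $[0,1]$. Apply \eqref{eq:exp} to the variables $\phi(w_j,\x_j)$, revealing the letters from right to left, and then apply \eqref{eq:jensen}. In the limit, for all $\beta>0$,
\[
\beta\int\phi(w_1,\sigma\x)\,d\lambda(\x)\le e^\beta\int\phi\,d(\hat\eta\otimes\lambda)+d .
\]
By approximation this holds for Borel indicator functions too. Letting $\beta\to\infty$ gives
\begin{equation}\label{eq:ac}
\lambda\big((w_1,\sigma\x)\in\cdot\,\big)\ll\hat\eta\otimes\lambda .
\end{equation}
By induction, the distribution of $(w_1,\dots,w_n)$ under $\lambda$ is absolutely continuous with respect to $\hat\eta^{\otimes n}$.

For a linear subspace $V\subset\R^d$ and an affine map $y\colon\R^d\to\R^d$, put $\|y\|_V=\sup_{z\in B}\dist(y(z),V)$.

\smallskip\noindent\textbf{Claim.} \emph{There are a proper subspace $V\subset\R^d$, a compact set $\Omega$ of states and $p>0$ with the following properties. Every $(\pi',z)\in\Omega$ has $\pi'V=0$. Further, $\lambda\{e_1=1,\ \omega(\sigma\x)\in\Omega\}=4p$, and}
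\[
\psi(\delta):=\sup_{\|y\|_V=1}\bar\lambda\{(\pi',z)\in\Omega\mid|\pi'y(z)|\le\delta\}\longrightarrow0\qquad(\delta\to0).
\]

We adapt Furstenberg's argument for stationary measures \cite{Fu}. Say that a state $(\pi',z)$ \emph{kills} $y$ if $\pi'y(z)=0$. Given a set of states of positive measure, we may choose a linear space of affine maps of maximal dimension among those killed by a subset of positive measure. By exhaustion, the state space splits, up to a null set, into countably many sets $\Omega_i$ of positive measure, with spaces $\cV_i$, such that
\begin{itemize}
\item every state in $\Omega_i$ kills $\cV_i$;
\item each $y\notin\cV_i$ is killed only by a $\bar\lambda$-null subset of $\Omega_i$.
\end{itemize}
Write $\cV(\x)=\cV_i$ when $\omega(\x)\in\Omega_i$.

Put $f^*y=O_f^{-1}\circ y\circ f$. Then $\omega(\x)$ kills $y$ if and only if $\omega(\sigma\x)$ kills $f_1^*y$. For fixed $f$ and $i$, almost every $\x'$ whose state kills $f^*\cV_i$ has $f^*\cV_i\subset\cV(\x')$. So \eqref{eq:ac} gives $f_1^*\cV(\x)\subset\cV(\sigma\x)$ almost everywhere. The dimensions of the two sides have the same integral, and therefore $f_1^*\cV(\x)=\cV(\sigma\x)$ almost everywhere.

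Choose $\cV$ with $\lambda\{e_1=1,\ \cV(\x)=\cV\}>0$, and let $\Gamma$ be the group of similarities $h$ with $h^*\cV=\cV$. By Poincar\'e recurrence, for some $n$ the set $\{e_1=1,\ f_1\circ\dots\circ f_n\in\Gamma\}$ has positive $\lambda$-measure, and hence positive $\hat\eta^{\otimes n}$-measure. So there is a composition $g$ of $n-1$ maps from $\supp\m$ with $\eta_1\{f\mid f\circ g\in\Gamma\}>0$.

Let $\Phi$ be the set of fixed points of strict contractions in $\Gamma$. It is $\Gamma$-invariant, and it contains a point $z_*\in K$. It therefore contains $f(g(z_*))$ for a set of $f$ of positive $\eta_1$-measure. As $\eta_1$ is diffuse, $\Phi$ lies in no hyperplane.

Let $h\in\Gamma$ be a strict contraction with fixed point $z$, and let $y\in\cV$. Along a sequence $m\to\infty$ with $O_h^m\to I$, the maps $(h^m)^*y\in\cV$ converge to the constant map $y(z)$. Let $V$ be the space of constants in $\cV$. We have shown that $y(\Phi)\subset V$, and so $y(\R^d)\subset V$. Conversely, a state that kills $\cV$ has $\pi'V=0$, and so kills every affine map into $V$. By the second property of the sets $\Omega_i$, the space $\cV$ consists of exactly the affine maps into $V$. Also $V\ne\R^d$, because $k\ge1$.

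The space $f_1^*\cV$ has the same form. So some $\Omega_i$ with $\lambda\{e_1=1,\ \omega(\sigma\x)\in\Omega_i\}>0$ has $\cV_i$ of this form. We rename its subspace $V$, and take for $\Omega$ a compact subset of $\Omega_i$ for which this measure is still positive. In the definition of $\psi$ we may replace $y$ by its projection to $V^\perp$, so the supremum is over a compact set of maps outside $\cV_i$. If $y_m\to y$ in that set and $\delta_m\to0$, then the limit superior of the sets $\{|\pi'y_m(z)|\le\delta_m\}\cap\Omega$ consists of states that kill $y$, and is null. This proves the Claim.

\medskip\noindent\emph{Step 4: Resolving a letter into bits.}
Put $\beta=(d+4)/p$ and $\epsilon=e^{-\beta}/(4A)$, and fix $\delta\in(0,1)$ with $8\psi(2\delta)\le e^{-\beta}/3$. These numbers will not change. We next choose, in this order:
\begin{itemize}
\item a large integer $T$, and $Q=2^T$;
\item an integer $J$, large in terms of $Q$;
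\item an integer $L>\max\{4,8J/p\}$;
\item $\zeta>0$, small in terms of all the preceding numbers.
\end{itemize}
The limit $N\to\infty$ is taken with all of these fixed.

For $\xi\in\{0,1\}^L$, let $\xi^i$ be $\xi$ with its $i$-th bit changed. We construct numbers $1=\rho_0\ge\rho_1\ge\dots\ge\rho_L>0$ and a random family $(g_\xi)_{\xi\in\{0,1\}^L}$, each member of which has law $\eta_1/\eta_1(\mathbb S)$, such that
\begin{gather}
\|g_\xi-g_{\xi'}\|\le\zeta\rho_i\quad\text{if $\xi$ and $\xi'$ agree in their first $i$ bits }(0\le i\le L),\label{eq:close}\\
\Prob\big(\|g_\xi^{-1}\circ g_{\xi^i}-\mathrm{id}\|_V<\rho_i\big)\le\zeta/L\quad\text{for all $\xi$ and }1\le i\le L.\label{eq:far}
\end{gather}
Start with a single map. Suppose that the law of a family indexed by $a\in\{0,1\}^{i-1}$ has been constructed. Partition its space of values into finitely many Borel cells of diameter at most $2^{-i}\zeta\rho_{i-1}$ in each coordinate. Choose a cell according to this law, and take two conditionally independent samples $(g_{a0})_a$ and $(g_{a1})_a$ from it.

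Given the cell, $g_{a0}$ and $g_{a1}$ are independent and have diffuse laws. For a fixed $z\in K$, almost surely $g_{a1}(z)\notin g_{a0}(z+V)$, and likewise with $0$ and $1$ exchanged. So the seminorms in \eqref{eq:far} for the $i$-th bit are almost surely positive, and we can choose $\rho_i$. In the final family, fixing the last $L-i$ bits gives a copy of the $i$-th family. This proves \eqref{eq:far}, and \eqref{eq:close} follows by changing one bit at a time.

We now realise each letter as $f_j=g_{j,\xi_j}$, where $\xi_j$ is uniform on $\{0,1\}^L$ and independent of $e_j$ and of the family $(g_{j,\xi})_\xi$. If $e_j=1$, the family is as above. If $e_j=0$, all its members equal one map with law $\eta_0/\eta_0(\mathbb S)$. The law of $(w_j)$ is unchanged. Put $y_{j,i}=f_j^{-1}\circ g_{j,\xi_j^i}-\mathrm{id}$. Then
\begin{equation}\label{eq:y}
\Pi_{j-1}(g_{j,\xi_j^i}-f_j)=\Pi_jy_{j,i},\qquad\|y_{j,i}\|\le\zeta\rho_{i-1}/c_{\min}.
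\end{equation}
Call the letter \emph{active} if it is diffuse and $\|y_{j,i}\|_V\ge\rho_i$ for all $i$. By \eqref{eq:far}, a letter is diffuse but inactive with probability at most $\zeta$.

\medskip\noindent\emph{Step 5: Many bits act at a positive proportion of scales.}
For an active letter $j\le n_N$, the \emph{scale} of $(j,i)$ is the integer $t$ with
\[
2^{-t-3}<\Lambda_j\|y_{j,i}\|_V\le2^{-t-2}.
\]
On $\mathcal E_N$ all scales lie in $[1,N+O(1)]\subset[1,2N]$. For such a letter and $i\ge2$, call $(j,i)$ \emph{good} if
\[
\|\pi_j|_V\|\le\rho_L\qquad\text{and}\qquad|\pi_jy_{j,i'}(z_j)|\ge\delta\|y_{j,i'}\|_V\quad\text{for }i'=i-1,\,i.
\]
Call $t$ \emph{rich} if it is the scale of at least $J$ good pairs. We show that, for large $N$,
\begin{equation}\label{eq:rich}
\E_N\#\{t\in(T,N]\mid t\text{ is rich}\}\ge\epsilon_1N,\qquad\text{where }\epsilon_1=\frac{\epsilon p}{4A}.
\end{equation}
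Note that $\epsilon_1$ does not depend on $T$.

Choose a closed neighbourhood $\Omega'$ of $\Omega$, lying within distance $\rho_L/2$ of $\Omega$, with $\bar\lambda(\Omega'\setminus\Omega)\le e^{-\beta}/3$. Say that letter $j$ \emph{fails} at the state $(\pi',z)$ if the state lies in $\Omega'$, the letter is diffuse, and either it is inactive or $|\pi'y_{j,i}(z)|\le2\delta\|y_{j,i}\|_V$ for more than $L/8$ values of $i$.

The probability $q(\omega)$ that a letter fails at a given state $\omega$ is upper semicontinuous, by Fatou's lemma. By Fubini's theorem and Markov's inequality,
\[
\int q\,d\bar\lambda\le\bar\lambda(\Omega'\setminus\Omega)+A\zeta+8\psi(2\delta)\le e^{-\beta}.
\]
Apply \eqref{eq:exp}, again from right to left, and then \eqref{eq:jensen}. This gives
\[
\limsup_{N\to\infty}\frac1N\,\E_N\#\{j\le n_N\mid\text{letter $j$ fails at }\omega(\x_j)\}\le\frac{1+d}\beta<p.
\]
On the other hand, weak convergence gives $\E_N\#\{j\le n_N\mid e_j=1,\ \omega(\x_j)\in\Omega'\}\ge(4p-o(1))N$.

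Call $j\le n_N$ \emph{usable} if it belongs to at least $L/2$ good pairs. On $\mathcal E_N$, for large $N$, every $j$ counted in the last expectation that does not fail is usable, since $\omega(\x_j)$ is within $1/N$ of $(\pi_j,z_j)$. The number of usable indices thus has conditional mean at least $3pN$, and it never exceeds $AN$. It is therefore at least $2pN$ with $\Prob_N$-probability at least $p/A$.

It remains to show that the scales cannot gather in a sparse set. Fix $S\subset\{1,\dots,2N\}$ with $\#S\le\epsilon N$. Let $\phi_j^S$ indicate that letter $j$ is active and that $(j,i)$ has scale in $S$ for at least $L/4$ values of $i$. Let $q_j^S$ be its mean given the earlier letters.

An interval $(a,2a]$ contains at most $A$ of the numbers $\Lambda_{j-1}$. So, for a fixed value of a letter and a fixed $i$, there are at most $A\,\#S$ positions $j$ at which that letter would give $(j,i)$ a scale in $S$. Averaging over the letter and using Markov's inequality, we find that $\sum_jq_j^S\le4A\,\#S$ always. By \eqref{eq:exp},
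\[
\Prob\Big(\sum_{j\le n_N}\phi_j^S\ge pN\Big)\le\exp(-\beta pN+4Ae^\beta\epsilon N)=e^{-(d+3)N}.
\]
There are at most $4^N$ sets $S$, and $\Prob(\mathcal E_N)\ge e^{-dN}$. So, with $\Prob_N$-probability tending to one, $\sum_j\phi_j^S<pN$ for all these $S$.

Suppose that this event occurs and that there are at least $2pN$ usable indices. If the set $S$ of rich scales had at most $\epsilon N$ elements, then at least $pNL/4$ good pairs would have a scale that is not rich. There are at most $2NJ$ such pairs, which contradicts $L>8J/p$. So there are more than $\epsilon N$ rich scales, and all but $O(1)$ of them lie in $(T,N]$. This proves \eqref{eq:rich}.

\medskip\noindent\emph{Step 6: Revealing the letters scale by scale.}
To \emph{open} letter $j$ means to reveal $e_j$ and the family $(g_{j,\xi})_\xi$, but none of the bits $\xi_j$. A \emph{completion} is an assignment of values to the unrevealed bits of the opened letters. Quantities computed in a completion carry a prime.

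We run stages $t=T+1,\dots,N$ in order. At stage $t$, put $r=2^{-t}$ and treat $j=1,2,\dots$ in turn, as follows.
\begin{itemize}
\item If letter $j$ is unopened and $\Lambda'_{j-1}\le Qr$ for all completions, end the stage.
\item Otherwise, open letter $j$ if necessary. Then reveal its bits in order, until $\|\Pi'_{j-1}(g-g')\|\le r$ for all completions and all values $g,g'$ that remain possible for $f_j$.
\end{itemize}
Let $\mathcal G_t$ be the information revealed by the end of stage $t$, and let $n$ be the number of letters opened by then. Given $\mathcal G_t$, the unrevealed bits are independent and fair, and $z_n$ is independent of them with law $\nu$.

Once letter $j$ has been treated at stage $t$, any two completions satisfy $\|\Pi'_j-\Pi''_j\|\le c_{\max}\|\Pi'_{j-1}-\Pi''_{j-1}\|+r$. Hence
\begin{equation}\label{eq:stable}
|\Lambda_j'-\Lambda_j''|\le\|\Pi'_j-\Pi''_j\|\le r/(1-c_{\max}).
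\end{equation}
Apply this to $j=n-1$ at the stage when letter $n$ was opened. For large $Q$, it shows that every completion at the end of stage $t$ has
\begin{equation}\label{eq:tail}
\tfrac12c_{\min}Qr\le\Lambda'_n\le Qr.
\end{equation}

Let $\mathcal R_t\in\mathcal G_t$ be the following event. There are a vector $v\in\R^k$ with $\delta r/8\le|v|\le r/2$, and $Q^2$ unrevealed bits of opened letters, such that changing any one of these bits from $0$ to $1$ moves $\pi X$ by a vector within $r/Q^2$ of $v$. This is required in every completion and for every value of $z_n$ in $B$. We show that $\mathcal R_t$ occurs whenever $t$ is rich.

Let $(j,i)$ be a good pair of scale $t$. From the definitions and \eqref{eq:y},
\begin{equation}\label{eq:good}
\Lambda_j\ge\frac{cr}\zeta,\qquad\|\Pi_jy_{j,i-1}\|\ge\frac{c\delta r}\zeta,\qquad\frac{\delta r}8\le|\Pi_jy_{j,i}(z_j)|\le\|\Pi_jy_{j,i}\|\le\frac r2 .
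\end{equation}
For small $\zeta$, the first inequality shows that letter $j$ is open after stage $t$. The second shows that its first $i-1$ bits have been revealed.

Its $i$-th bit has not been revealed. Indeed, suppose that exactly $i-1$ of its bits are known while it is being treated at a stage with threshold $r'\ge r$. We have $\Lambda_{j-1}\rho_i\le Cr$. So \eqref{eq:close}, \eqref{eq:y} and \eqref{eq:stable} give
\[
\|\Pi'_{j-1}(g-g')\|\le\|\Pi_jy_{j,i}\|+2\zeta\rho_i\Lambda_{j-1}+C\zeta r'\le r',
\]
and the procedure moves on to the next letter.

In any completion after stage $t$, and for any value of $z_n$, we have $|z'_j-z_j|\le C\zeta+2\Lambda_n/\Lambda_j\le CQ\zeta$. Take a completion in which the $i$-th bit of letter $j$ has its actual value, and let $\xi'$ be its string of bits for that letter. Changing this bit moves $\pi X$ by
\[
\Pi'_{j-1}(g_{j,(\xi')^i}-g_{j,\xi'})(z_j').
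\]
By \eqref{eq:close}, \eqref{eq:y}, \eqref{eq:stable} and \eqref{eq:good}, this vector is within $CQ\zeta r$ of $\Pi_jy_{j,i}(z_j)$. So the change from $0$ to $1$ always moves $\pi X$ by a vector within $CQ\zeta r$ of $\pm\Pi_jy_{j,i}(z_j)$, with a fixed sign.

If $J$ is large enough, then among any $J$ vectors of length at most $r/2$ there are $Q^2$ within $r/(2Q^2)$ of each other. If also $CQ\zeta\le1/(2Q^2)$, then $\mathcal R_t$ occurs for every rich $t$.

\medskip\noindent\emph{Step 7: The gain at a rich scale.}
Put $I_t=\mathbf 1\{|\pi X-x|\le4\cdot2^{-t}\}$ and
\[
\chi=M_k(C/Q),\qquad\chi'=\frac{C}{\delta Q}\,M_{k-1}(C/Q).
\]
Let $\chi_t=\chi'$ on $\mathcal R_t$, and $\chi_t=\chi$ otherwise. We claim that
\begin{equation}\label{eq:step}
\E(I_t\mid\mathcal G_t)\le\chi_t\,\E(I_{t-T}\mid\mathcal G_t).
\end{equation}

Off $\mathcal R_t$, condition also on all bits of the first $n$ letters. By \eqref{eq:tail}, the probability of $I_t=1$ is at most $\chi$. If it is positive, then $|\pi X-x|\le4r+2Qr$ for every $z_n\in B$, so $I_{t-T}=1$. This gives \eqref{eq:step}.

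On $\mathcal R_t$, condition on all bits of the first $n$ letters except the $Q^2$ selected ones. Let $\Psi$ be the map $\pi\circ f_1\circ\dots\circ f_n$ with the selected bits set to $0$. Let $Y$ be their sum, and put $b(m)=\Prob(Y=m)$. Then
\[
|\pi X-\Psi(z_n)-Yv|\le r,
\]
and $Y$ is binomial with parameters $(Q^2,1/2)$, independent of $z_n$.

Consider the integers $m\in[0,Q^2]$ such that $|\Psi(z)+mv-x|\le5r$ for some $z\in B$. If there are none, then $I_t=0$. Otherwise let $m_*$ be one of them with $b(m_*)$ largest. For a given $z$, at most $81/\delta$ integers $m$ satisfy this inequality, and none do unless $\Psi(z)$ is within $5r$ of the line $x+\R v$. Projecting along $v$ and using \eqref{eq:tail}, we get
\[
\Prob(I_t=1)\le\frac{81}\delta\,b(m_*)\,M_{k-1}(C/Q).
\]

If $|Y-m_*|\le Q$, then $|\pi X-x|\le6r+2Qr+Qr/2\le4Qr$, so $I_{t-T}=1$. The weights $b(m)$ are unimodal, and they are comparable to their maximum for $|m-Q^2/2|\le Q/2$. So the $Q/2$ integers that follow $m_*$ in the direction of $Q^2/2$ all have weight at least $c\,b(m_*)$. Hence $\Prob(I_{t-T}=1)\ge cQ\,b(m_*)$, and \eqref{eq:step} follows.

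Fix a residue class modulo $T$, and let $t_*$ be its largest element in $(T,N]$. Each $\chi_t$ is $\mathcal G_t$-measurable. Iterating \eqref{eq:step} downwards from $t_*$ therefore gives $\E\big(I_{t_*}\prod_t\chi_t^{-1}\big)\le1$, where the product is over the elements of the class in $(T,N]$. On $\mathcal E_N$ we have $I_{t_*}=1$. Apply \eqref{eq:jensen} and add up the $T$ classes to obtain
\[
\E_N\sum_{T<t\le N}\log_2(1/\chi_t)\le T(\alpha_k+o(1))N.
\]

As $T\to\infty$, Lemma~\ref{lma:alpha} gives
\[
\frac{\log_2(1/\chi)}T\to\alpha_k,\qquad\frac{\log_2(\chi/\chi')}T\to1+\alpha_{k-1}-\alpha_k>0.
\]
We use \eqref{eq:rich}, let $N\to\infty$, and then let $T\to\infty$. The result is
\[
\alpha_k+\epsilon_1(1+\alpha_{k-1}-\alpha_k)\le\alpha_k,
\]
which is a contradiction.
\end{proof}

\subsection{Dimensions of the random set}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
The set $B\cap\pi^{-1}B(x,r)$ is covered by $Cr^{k-d}$ balls of radius $r$, so $\alpha_k^0\ge\alpha_d^0-(d-k)$. Starting from $\alpha_0=0$, Proposition~\ref{prop:key} gives $\alpha_k\ge\min\{d,\alpha_d^0\}-(d-k)$ by induction. For $k=d$ this says that $\gamma\le\max\{s-d,\gamma(\m_0)\}$. The reverse inequality follows from $\alpha\le d$ and $\m_0\le\m$.

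\emph{Hausdorff dimension.} Let $\m_1\ne0$ and $0<\epsilon<s$. Mark each map $f$ in the tree independently, with probability $(d\m_1/d\m)(f)$. Consider the $\ell$-th iterate of the RIFS, and retain only the compositions that contain a marked map. The resulting RIFS has limit set $F'\subset F$ and intensity
\[
\m'=\m^{*\ell}-\m_0^{*\ell}=\sum_{i=0}^{\ell-1}\m_0^{*i}*\m_1*\m^{*(\ell-1-i)}.
\]
This measure is diffuse, by Fubini's theorem and the invariance of $K$.

The number $\int c_f^{s-\epsilon}d\m$ exceeds both $1$ and $\int c_f^{s-\epsilon}d\m_0$. So for large $\ell$ we have $\int c_f^{s-\epsilon}d\m'>1$, and the new RIFS has similarity dimension in $(s-\epsilon,s]$. By the first part of the proof, its stationary measure $\nu'$ has exponent $\alpha'=d$. By Lemma~\ref{lma:energy}, $\dim_HF\ge\min\{s-\epsilon,d\}$ with positive probability. This then holds almost surely on $\{F\ne\varnothing\}$, by \eqref{eq:growth} and the independence of the sets $F_v$. Together with Corollary~\ref{cor:upper}, we get $\dim_HF=\min\{s,d\}$.

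\emph{The spectrum.} If $s\ge d$, the remaining claims follow from \eqref{eq:basic}. Let $s<d$, so that $\gamma_+=\max\{\gamma(\m_0),0\}$. If $\gamma\le0$, we apply Theorem~\ref{thm:main}. Suppose therefore that $\gamma>0$. Fix $\theta$, and put $u=\min\{d,\,s+\gamma\theta/(1-\theta)\}$. Corollary~\ref{cor:upper} gives $\dim_A^\theta F\le u$.

For the lower bound, take $\epsilon$ as above with $8\epsilon<u-s$. Put $R=2^{-n}$ and $\rho=R^{1/\theta-1}$. By Lemma~\ref{lma:crowd}, for large $n$ some ball of radius $R$ meets $f_v(B)$ for at least $\rho^{\epsilon+s-u}$ vertices $v\in\Xi_R$. Condition on $\mathcal F_R$, and form at least $c\rho^{-7\epsilon}$ disjoint groups of $J=\lceil\rho^{8\epsilon+s-u}\rceil$ such vertices.

Fix one group, and partition $\R^d$ into grid cubes $Q$ of diameter $c_{\min}\rho R$. Lemma~\ref{lma:hit}, applied to $F'$, shows that $f_v(F_v)$ comes within $2\rho R$ of $Q$ with probability at least
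\[
p_{v,Q}=\rho^{2\epsilon-s}\,\nu'(f_v^{-1}Q).
\]
Since $\alpha'=d$, we have $\sum_vp_{v,Q}\le J\rho^{\epsilon-s+d}\le1$ for large $n$, where the sum is over the group. Let $Y$ be the number of cubes approached in this way by at least one member of the group. By independence,
\[
\E Y\ge\frac12\sum_{v,Q}p_{v,Q}=\frac12J\rho^{2\epsilon-s}.
\]
Also, $Y$ is at most a constant times a sum of $J$ copies of $\#\Xi_\rho$. So $\E Y^2\le CJ^2\rho^{-2s-\epsilon}$, by Lemma~\ref{lma:moment} with $U=B$. By the Paley--Zygmund inequality, $Y\ge\frac14\rho^{10\epsilon-u}$ with probability at least $c\rho^{5\epsilon}$.

The groups are independent. By the Borel--Cantelli lemma, one of them succeeds for all large $n$, and then $N_{\rho R,R}(F)\ge c\rho^{10\epsilon-u}$. Letting $\epsilon\to0$ gives $\dim_A^\theta F\ge u$. This holds simultaneously for rational $\theta$, and hence for all $\theta$ by continuity. For $\theta$ close to $1$ we have $u=d$, so $\dim_{qA}F=d$.
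\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
It suffices to show that $\gamma(\m_0)\le\max\{0,s-d\}$. Theorem~\ref{thm:diffuse} then gives $\alpha\ge\min\{s,d\}$, and we conclude by Lemma~\ref{lma:energy} and Corollary~\ref{cor:upper}.

In case (a), fix a ball $U\subset\mathcal O$. The balls $f_v(U)$ with $v\in\Xi_r$ are disjoint, have radius comparable to $r$, and lie within $Cr$ of $f_v(B)$. By comparing volumes, only a bounded number of these cylinders meet any ball of radius $r$. So $\gamma(\m_0)\le0$. Case (b) is \eqref{eq:trivial} with $q=0$.

For (c) we use Shmerkin's theorem \cite[Theorem 6.6]{S}. It states that a self-similar measure on the line with exponential separation, ratios $c_i$ and weights $p_i$ has $L^q$ dimension $\min\{1,\tau(q)/(q-1)\}$ for every $q>1$, where $\sum_ip_i^qc_i^{-\tau(q)}=1$. If $p_i\le c_i^t$ for all $i$, then $\tau(q)\ge t(q-1)$. Letting $q\to\infty$, we see that every ball of radius $r$ then has measure at most $r^{\min\{1,t\}-o(1)}$.

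Let the atoms of $\m_0$ have ratios $c_i$ and masses $m_i\in(0,1]$. By (b) we may assume that there are at least two. Let $t$ be the smaller of $s$ and the solution $t'$ of $\sum_ic_i^{t'}=1$. Then $\sum_im_ic_i^t\le1\le\sum_ic_i^t$, so there is a probability vector with $m_ic_i^t\le p_i\le c_i^t$. The upper bound in \eqref{eq:mean}, for the measure with these weights, gives
\[
\gamma(\m_0)\le t-\min\{1,t\}\le\max\{0,s-1\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
For $x,y\in\R$, let $\m_{xy}$ be the restriction of $\m$ to $\{f\mid f(y)=x\}$, and let $P(x,y)$ be its mass. Two different sets of this form share at most one map, and $\m$ has no atoms. So $\sum_{x,y}P(x,y)<\infty$, and $\m-\sum_{x,y}\m_{xy}$ is a diffuse measure.

Under $\m_{xy}$, the point $f(z)$ has an atomless distribution for every $z\ne y$. It follows that $\m_{xy}*\m_{x'y'}$ is diffuse unless $y=x'$. Hence $\m^{*n}$ is the sum of a diffuse measure and a measure $\n_n$ of mass $\sum_{x,y}P^n(x,y)$.

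For $n=2$, the diffuse part vanishes only if $\m=\m_{xx}$ for some $x$, and then $K=\{x\}$. So Theorem~\ref{thm:diffuse} applies to the second iterate, and $\dim_HF=\min\{s,1\}$. This settles the case $s\ge1$. For $s<1$, the same theorem shows that $\dim_{qA}F$ equals $s$ if $\gamma\le0$, and equals $1$ otherwise. In view of \eqref{eq:fixed}, it remains to prove that $\gamma\le0$ when $\m^{*n}\{f\mid f(x)=x\}\le1$ for all $n$ and $x$.

In that case $P^n(x,x)\le1$ for all $n$ and $x$. Every finite principal submatrix of $P$ therefore has powers of bounded trace, and so has spectral radius at most $1$. The entries of $P$ are summable, so $P$ is a compact operator on $\ell^2$ and is the norm limit of such submatrices. The spectral radius is continuous at compact operators, so that of $P$ is at most $1$ as well.

The vectors of row sums and column sums of $P$ lie in $\ell^2$. Hence $\n_n$ has mass at most $C\|P^{n-2}\|\le e^{o(n)}$. For any $\epsilon>0$ and large $n$, it follows that $\int c_f^\epsilon\,d\n_n\le c_{\max}^{n\epsilon}e^{o(n)}\le1$. By \eqref{eq:trivial} and Theorem~\ref{thm:diffuse} for the $n$-th iterate, $\gamma\le\epsilon$.
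\end{proof}

\section{Appendix: Examples of overlapping random recursive sets}

The first two examples disprove the conjecture of \cite{T}. The third describes fractal percolation on an overlapping system, and the fourth is a family in which the conjecture holds.

\subsubsection*{Example 1}
Let $f_t(x)=(x+t)/10$. Let $\mathbb I$ be $(f_0,f_1,f_2)$ or $(f_0,f_{10},f_{20})$, each with probability $1/2$. Both systems satisfy the strong separation condition, and $s=\log3/\log10$.

We have $f_0\circ f_{20}=f_1\circ f_{10}=f_2\circ f_0$, and $\m^{*2}$ gives this map the mass $\frac12+\frac14+\frac12>1$. By \eqref{eq:fixed}, $\gamma>0$. The set $K$ is invariant under the eleven maps $(x+t)/100$ with $t\in\{0,1,2,10,11,12,20,21,22,30,40\}$. So, almost surely,
\[
\dim_HF\le\frac{\log9}{\log100}<\frac{\log11}{\log100}\le\dim_{qA}K=\dim_{qA}F.
\]

\subsubsection*{Example 2}
Let $\mathbb I=(c_1x,\ c_2x,\ c_3x+t)$. Here the $c_i$ are uniform on $[a,2a]$ with $a\le1/8$, the translation $t$ is uniform on $[0,1/2]$, and all four variables are independent. Almost surely, distinct vertices carry distinct maps, so there are no exact overlaps.

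The third map has a diffuse law, and the first two fix the origin. Define $0<s_0<s<1$ by $2\,\E c_1^{s_0}=3\,\E c_1^s=1$. Then $\gamma(\m_0)=s_0$, and almost surely
\[
\dim_HF=s,\qquad\dim_A^\theta F=\min\Big\{1,\ s+\frac{\theta s_0}{1-\theta}\Big\},\qquad\dim_{qA}F=1.
\]
As $a\to0$, the Hausdorff dimension tends to $0$.

\subsubsection*{Example 3}
Take any $m$ similarities of $\R^d$ with a common ratio $c$. Let $K$ be their attractor, and let $\gamma_1\ge0$ be the overlap exponent of their counting measure. Retain each map with probability $p>1/m$. Then $\gamma=\gamma_1+\log p/\log(1/c)$. So, almost surely on $\{F\ne\varnothing\}$,
\[
\dim_{qA}F=\begin{cases}\log(mp)/\log(1/c)&\text{if }p\le c^{\gamma_1},\\ \dim_{qA}K&\text{if }p>c^{\gamma_1}.\end{cases}
\]

\subsubsection*{Example 4}
Let $g_1,\dots,g_m$, with $m\ge2$, be contracting similarities of $\R^d$ with similarity dimension $s$. Let $\mathbb I=(g_1+t_1,\dots,g_m+t_m)$, where the $t_i$ are bounded random vectors whose laws vanish on hyperplanes. The $t_i$ may depend on each other, and their laws may be carried by sets of Hausdorff dimension zero. The intensity is diffuse, so almost surely $\dim_{qA}F=\dim_HF=\min\{s,d\}$.

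\end{document}
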